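\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pr}{\mathbb P}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}
\title{Forests are the least connected bridge-alterable class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of graphs is bridge-alterable if it is closed under both adding and deleting bridges. Let $R_n$ be uniformly distributed over the graphs on $\{1,\ldots,n\}$ in such a class, and let $F_t$ be a uniformly random forest on $\{1,\ldots,t\}$. McDiarmid (2016) proved that $R_n$ is at least as likely to be connected as $F_t$, for some $t$ with $0.4n \leq t \leq n$.

We give a simpler proof, consisting of one bijection and a short induction, which shows that one may always take $t=n$. Thus the non-asymptotic form of the McDiarmid--Steger--Welsh conjecture holds for bridge-alterable classes.
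\end{abstract}


\section{Introduction} \label{sec.intro}

Call a class $\cA$ of graphs {\em bridge-addable} if joining two components of a graph in $\cA$ by a new edge always produces a graph in $\cA$. Call it {\em bridge-alterable} if, in addition, deleting a bridge from a graph in $\cA$ always produces a graph in $\cA$. Examples of bridge-alterable classes are the planar graphs, the triangle-free graphs and the class $\cF$ of forests.

Write $\cA_n$ for the set of members of $\cA$ with vertex set $[n]=\{1,\ldots,n\}$. By $R_n \in_u \cA$ we mean that $\cA_n$ is non-empty and $R_n$ is uniformly distributed over it. Throughout, $F_n \in_u \cF$.

R\'enyi~\cite{renyi59} proved that $\pr(F_n \mbox{ is connected})$ tends to $e^{-1/2}$. For any bridge-addable class, McDiarmid, Steger and Welsh~\cite{msw05} obtained the lower bound $e^{-1}$ on $\pr(R_n \mbox{ is connected})$, and in~\cite{msw06} they conjectured the bound $e^{-1/2+o(1)}$. Their conjecture was proved for bridge-alterable classes by Addario-Berry, McDiarmid and Reed~\cite{amr2012} and by Kang and Panagiotou~\cite{kp2013}, and later in general by Chapuy and Perarnau~\cite{cp2019}. A sharper conjecture, made by Balister, Bollob\'as and Gerke~\cite{bbg2010} and also in~\cite{amr2012}, asserts that forests are extremal for every $n$.

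\begin{conjecture} \label{conj.exact}
For every bridge-addable class $\cA$ and $R_n \in_u \cA$,
\[ \pr(R_n \mbox{ is connected}) \geq \pr(F_n \mbox{ is connected}). \]
\end{conjecture}

\noindent
In this direction, McDiarmid proved the following theorem, and showed too that $0.4$ may be replaced by $0.48$.

\begin{theorem} \cite{mcd2016} \label{thm.old}
For every bridge-alterable class $\cA$ and $R_n \in_u \cA$,
\[ \pr(R_n \mbox{ is connected}) \geq \min_{0.4 n \leq t \leq n} \pr(F_t \mbox{ is connected}). \]
\end{theorem}

\noindent
The purpose of this note is to prove Theorem~\ref{thm.old} more simply. The argument in fact gives the bridge-alterable case of Conjecture~\ref{conj.exact}, which to our knowledge is new.

\begin{theorem} \label{thm.new}
For every bridge-alterable class $\cA$ and $R_n \in_u \cA$,
\[ \pr(R_n \mbox{ is connected}) \geq \pr(F_n \mbox{ is connected}), \]
with equality only when $\cA_n=\cF_n$.
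\end{theorem}

\noindent
Theorem~\ref{thm.old} follows, since its minimum includes the term $t=n$.

Like the proofs in~\cite{amr2012,kp2013,mcd2016}, ours begins by fixing the edges which are not bridges, a step that goes back to Balister, Bollob\'as and Gerke~\cite{bbg2008}. Suppose that these edges form a graph on $[n]$ with $t$ components. The proof in~\cite{mcd2016} then combines three estimates: a bound $e^{-t/n}$ taken from~\cite{amr2012}; a comparison with $F_t$, by the weighted Cayley formula and Jensen's inequality; and a numerical upper bound on $\pr(F_n \mbox{ is connected})$. We replace all three by a single monotonicity statement: when one of the fixed components absorbs an isolated vertex, the probability of connectedness goes up. No enumeration formula, numerical estimate or division into ranges of $t$ is needed.

Two of the ingredients have precedents. An induction which merges components was used by Kang and Panagiotou~\cite{kp2013} in counting weighted forests with exactly two trees. Also, cutting a distinguished edge and counting the ways to restore it is a familiar device in the enumeration of trees; see for example Moon~\cite{moon70} and Pitman~\cite{pitman99}.


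\section{Proof of Theorem~\ref{thm.new}} \label{sec.proof}

Fix $n$, and let $\pi$ be a partition of $[n]$. Given a set $F$ of edges of $K_n$, form the multigraph $F/\pi$ from the graph $([n],F)$ by shrinking each part of $\pi$ to a single vertex, keeping all the edges. Let $\cF(\pi)$ be the collection of sets $F$ such that $F/\pi$ is a forest (so in particular it has no loops or parallel edges). Let $f(\pi)=|\cF(\pi)|$, let $\tau(\pi)$ be the number of sets $F$ such that $F/\pi$ is a tree, and put
\[ p(\pi)=\tau(\pi)/f(\pi) >0. \]
For the partition $\pi_0$ into singletons we have $p(\pi_0)=\pr(F_n \mbox{ is connected})$.

The first of our two lemmas is the standard reduction, and the second describes the effect of merging two parts.

\begin{lemma} \label{lem.reduce}
Let $\cA$ be bridge-alterable and $R_n \in_u \cA$. Then $\pr(R_n \mbox{ is connected})$ is an average, with positive weights, of the numbers $p(\pi_G)$, where $G$ runs over the bridgeless graphs in $\cA_n$ and $\pi_G$ is the partition of $[n]$ given by the components of $G$.
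\end{lemma}

\begin{lemma} \label{lem.merge}
Let $A$ and $B$ be distinct parts of a partition $\pi$ of $[n]$, of sizes $a$ and $b$ respectively, and let $\pi'$ be obtained by merging them. Then
\begin{align}
 n\,\tau(\pi') &= \Big(\frac1a+\frac1b\Big)\,\tau(\pi), \label{eqn.trees}\\
 n\,f(\pi') &< \Big(\frac1a+1\Big)\,f(\pi). \label{eqn.forests}
\end{align}
\end{lemma}

\noindent
Theorem~\ref{thm.new} follows quickly. When $b=1$, dividing~(\ref{eqn.trees}) by~(\ref{eqn.forests}) gives $p(\pi')>p(\pi)$. Every partition can be built from $\pi_0$ by repeatedly merging a singleton into another part, so $p(\pi)>p(\pi_0)$ for all $\pi \neq \pi_0$. Lemma~\ref{lem.reduce} now gives the required inequality. If equality holds, then the edgeless graph is the unique bridgeless graph in $\cA_n$, and so $\cA_n=\cF_n$.

\begin{proof}[\bf Proof of Lemma~\ref{lem.reduce}]
Deleting all the bridges from a graph $H$ on $[n]$ leaves a bridgeless graph $G$, and $H \in \cA$ if and only if $G \in \cA$. The graphs $H$ which yield a given $G$ are obtained by adding to $G$ a set $F$ of new edges, none of which lies on a cycle of $G+F$. This condition says exactly that $F \in \cF(\pi_G)$. Moreover, $G+F$ is connected if and only if $F/\pi_G$ is. Hence, conditional on yielding $G$, the graph $R_n$ is connected with probability $p(\pi_G)$.
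\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem.merge}]
Identifying two vertices of a multigraph gives a forest exactly when the multigraph is a forest with no path between them. Thus
\begin{equation} \label{eqn.sep}
 \cF(\pi')=\{F \in \cF(\pi): \mbox{$A$ and $B$ are in different components of $F/\pi$}\}.
\end{equation}
For $F \in \cF(\pi')$, split $[n]$ into three sets: $X_F$ is the union of the parts in the component of $F/\pi$ containing $A$; $Y_F$ is the corresponding set for $B$; and $Z_F$ is the rest. All sums over $F$ below are over $\cF(\pi')$.

Take $F \in \cF(\pi')$, and let $e$ be one of the $a|Y_F|$ edges of $K_n$ between $A$ and $Y_F$. Then $(F+e)/\pi$ is a forest containing a path from $A$ to $B$, and $e$ is the first edge of this path. The map $(F,e) \mapsto F+e$ is a bijection onto $\cF(\pi) \setminus \cF(\pi')$: its inverse deletes the first edge of the unique path from $A$ to $B$. Hence, using also the same bijection with $A$ and $B$ exchanged,
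\[ a \sum_F |Y_F| \;=\; f(\pi)-f(\pi') \;=\; b \sum_F |X_F|. \]
Since $|X_F|+|Y_F|+|Z_F|=n$, we obtain
\begin{equation} \label{eqn.key}
 n f(\pi') = \Big(\frac1a+\frac1b\Big)\big(f(\pi)-f(\pi')\big) + \sum_F |Z_F|.
\end{equation}

In the bijection, $(F+e)/\pi$ is a tree exactly when $Z_F=\emptyset$, that is, exactly when $F/\pi'$ is a tree. So, over these $\tau(\pi')$ sets $F$, the numbers $|Y_F|$ add up to $\tau(\pi)/a$, and likewise the numbers $|X_F|=n-|Y_F|$ add up to $\tau(\pi)/b$. This proves~(\ref{eqn.trees}).

We prove~(\ref{eqn.forests}) by induction on the number of parts of $\pi$. By~(\ref{eqn.key}), and since $1/b \leq 1$, it suffices to show that
\begin{equation} \label{eqn.rest}
 \sum_F |Z_F| < \Big(\frac1a+1\Big) f(\pi').
\end{equation}
If $\pi$ has two parts then the sum is zero. Otherwise, for each vertex $v \notin A \cup B$, form $\pi_v$ from $\pi'$ by merging $A \cup B$ with the part containing $v$. We have $v \in Z_F$ exactly when these two parts are in different components of $F/\pi'$. By~(\ref{eqn.sep}) applied to this merge, there are $f(\pi_v)$ such sets $F$. The induction hypothesis for $\pi'$ therefore gives
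\[ \sum_F |Z_F| = \sum_{v \notin A \cup B} f(\pi_v)
 < \frac{n-a-b}{n}\Big(\frac1{a+b}+1\Big) f(\pi'), \]
and~(\ref{eqn.rest}) follows.
\end{proof}


\section{Concluding Remarks} \label{sec.concl}

In view of~(\ref{eqn.trees}), one might expect~(\ref{eqn.forests}) to hold with the factor $\frac1a+\frac1b$, so that every merge would increase $p$. This is false. Let $a=b=3$, let all other parts of $\pi$ be singletons, and let $n \geq 21$. For $v \notin A \cup B$, the identity~(\ref{eqn.key}) applied to the merge of $A \cup B$ with $\{v\}$ gives $n f(\pi_v) \geq f(\pi')-f(\pi_v)$. Hence
\[ \sum_F |Z_F| \geq \frac{n-6}{n+1}\, f(\pi') > \frac23 f(\pi'). \]
Now~(\ref{eqn.key}) gives $n f(\pi')>\frac23 f(\pi)$, while $n\tau(\pi')=\frac23\tau(\pi)$, and so $p(\pi')<p(\pi)$. This explains the asymmetric form of~(\ref{eqn.forests}). It is valid for every $b$, as the induction requires, and it matches~(\ref{eqn.trees}) when $b=1$, which is all that the theorem requires.

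Closure under deleting bridges is essential to Lemma~\ref{lem.reduce}. If $\cA$ is only bridge-addable, then the sets $F \in \cF(\pi_G)$ with $G+F \in \cA$ form an upward-closed subfamily, which need not be all of $\cF(\pi_G)$. Our argument therefore does not settle Conjecture~\ref{conj.exact} for such classes.


\end{document}
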